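\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\la{\langle}
\def\ra{\rangle}
\def\RM{\mathbb{R}}
\def\CM{\mathbb{C}}
\def\SM{\mathbb{S}}
\def\Ric{\mathrm{Ric}}
\def\id{\mathrm{id}}
\def\tr{\mathrm{tr}}
\def\scal{\mathrm{scal}}
\def\diag{\mathrm{diag}}
\def\SO{\mathrm{SO}}
\def\G{\mathrm{G}}
\def\T{\mathrm{T}}
\def\Z{{\mathcal Z}}
\def\f{\varphi}
\def\vt{\vartheta}
\def\eps{\varepsilon}

\newtheorem{epr}{Proposition}[section]
\newtheorem{ath}[epr]{Theorem}
\newtheorem{elem}[epr]{Lemma}
\newtheorem{ecor}[epr]{Corollary}

\title[Local rigidity of generalized Killing spinors]{Local rigidity of generalized Killing spinors on Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study generalized Killing spinors on Einstein manifolds which need not be compact or complete. In dimension $4$ we show that a non-parallel generalized Killing spinor forces the metric to have constant non-negative curvature, and that it is a Killing spinor unless the metric is flat. For positive scalar curvature we find all dimensions $n$ in which generalized Killing spinors are necessarily Killing: these are $n=4$ and the even $n\ge 8$. In every odd dimension $n\ge3$ we give an explicit counterexample.
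\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a connected Riemannian spin manifold. A non-zero spinor $\Psi$ is called a {\it generalized Killing spinor} if there is a field $A$ of symmetric endomorphisms of $\T M$ such that
\begin{equation}\label{gks}
\nabla_X\Psi=A(X)\cdot\Psi,\qquad\forall\ X\in\T M.
\end{equation}
Real Killing spinors correspond to $A=c\,\id$ with $c\in\RM\setminus\{0\}$.

Equation \eqref{gks} is satisfied by the restriction of a parallel spinor to a hypersurface with Weingarten tensor $2A$, cf. \cite{bgm}, and by a theorem of Ammann, Moroianu and Moroianu \cite{amm} all real analytic solutions arise in this way. Its solutions on Einstein manifolds thus describe Einstein hypersurfaces in Ricci-flat manifolds with special holonomy.

Guided by an analogy with the Goldberg conjecture, Moroianu and Semmelmann \cite{ms} asked when a generalized Killing spinor on an Einstein manifold has to be Killing. Their main result \cite[Theorem 4.8]{ms} says that this is so on {\em compact} $4$-manifolds of {\em positive} scalar curvature, the manifold being then the round sphere. They also proved rigidity on $\SM^2$, $\SM^5$ and $\SM^8$, see \cite{ms,ms2}. On the other hand, there are non-Killing solutions on $\SM^3$ \cite{ms}, on $\SM^3\times\SM^3$ \cite{sh} and on $3$-Sasakian $7$-manifolds \cite{af}. No non-Killing example on a positive Einstein manifold of dimension $5$ or $n\ge8$ was known in \cite{ms}, and we are not aware of any in the later literature.

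The purpose of this article is to treat the problem without any global assumption.

In dimension $4$ we remove both hypotheses of the theorem of Moroianu and Semmelmann. Theorem \ref{dim4} below states that {\em if $\Psi$ is a generalized Killing spinor on an arbitrary Einstein $4$-manifold, then either $\Psi$ is parallel, or the metric is flat, or $\Psi$ is a Killing spinor and the metric has constant positive curvature}. All three cases occur. In particular, there is no solution with negative scalar curvature, not even locally.

For positive scalar curvature we answer the local question in every dimension $n\ge2$. By Theorem \ref{all}, {\em all generalized Killing spinors on all Einstein $n$-manifolds of positive scalar curvature are Killing if and only if $n$ is even and $n\ne2,6$}. The odd dimensions are ruled out by Theorem \ref{odd}, which provides for every odd $n\ge3$ an Einstein metric with $\Ric=(n-1)g$ and a solution of \eqref{gks} with
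$$\pm 2A=\diag(n,n,2-n,1,\ldots,1).$$
For $n=3$ these are the eigenvalues of the example on $\SM^3$ from \cite{ms}. For $n\ge5$ our metrics are incomplete, so they do not settle the compact problem in odd dimensions.

The rigidity statements rely on a result which does not involve spinors: {\em in a Riemannian product of two Ricci-flat manifolds, every Einstein hypersurface of dimension $n\ge3$ and positive scalar curvature is totally umbilical} (Theorem \ref{umb}). For the Euclidean space this is the classical theorem of Cartan, Thomas and Fialkow, cf. \cite{fi}.

Let us indicate what replaces compactness. The Gauss and Codazzi equations reduce to ordinary differential equations along a distinguished principal direction. When one factor is a line, these equations have non-umbilical solutions. In dimension $4$ they correspond to the non-zero values of a constant $C$, which is shown in \cite{ms} to vanish by minimizing a function on $M$. We exclude these solutions by continuing them to the complex plane, where they would produce a singularity of a function which has to be entire.

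The use of such a principal direction goes back to \cite{ms} in our setting. It is also the basic tool in the study of Einstein hypersurfaces of products of a line with a space form \cite{lps,lms}. The dependence on $\tau$ of the curvature of metrics of the form $g(\exp(2\tau\Lambda)\cdot,\cdot)$, which yields our entire function, was exploited for a different problem by Alekseevsky and Nikolayevsky \cite{an}.

\section{Preliminaries}

All objects are smooth, and no completeness is assumed unless explicitly stated. We identify $1$-forms with vectors and bilinear forms with endomorphisms. Our conventions are $R_{X,Y}=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $X\cdot X\cdot\Psi=-|X|^2\Psi$. Recall that Einstein metrics are real analytic in harmonic coordinates \cite{dk}.

We work with complex spinors and denote by $\la.,.\ra$ the real part of the Hermitian product. Real spinors, as in \cite{ms}, lead to the same tensors $A$ up to sign. To see this, one complexifies the real Clifford module, or forgets the complex structure of the complex one, and projects onto an irreducible summand.

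A solution of \eqref{gks} has constant length, which we normalize to $1$. By \cite[Section 3]{ms} it satisfies
\begin{equation}\label{curv}
R^{\Sigma M}_{X,Y}\Psi=[(\nabla_XA)Y-(\nabla_YA)X]\cdot\Psi-2(AX\wedge AY)\cdot\Psi,
\end{equation}
\begin{equation}\label{scal}
\scal=4(\tr A)^2-4\tr(A^2).
\end{equation}

Let now $M^n$ be a hypersurface of a Ricci-flat manifold $\Z$ with connection $\bar\nabla$ and curvature $\bar R$. For a local unit normal $\nu$ and tangent vectors $X,Y$ we put
$$WX:=\bar\nabla_X\nu,\qquad H:=\tr W,\qquad BX:=\bar R_{X,\nu}\nu,$$
$$T(X,Y):=(\nabla_XW)Y-(\nabla_YW)X.$$
The Codazzi equation reads $T(X,Y)=\bar R_{X,Y}\nu$. If $M$ is Einstein, $\Ric=\lambda g$, then the traces of the Gauss equation give
\begin{equation}\label{gauss}
B=HW-W^2-\lambda\,\id,\qquad H^2-|W|^2=n\lambda .
\end{equation}
In particular, if $n\ge2$ and $W=\kappa\,\id$ for some function $\kappa$, then $(n-1)\kappa^2=\lambda$, so $\kappa$ is locally constant and $B=0$.

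We will use the following facts.
\begin{enumerate}
\item[(a)] A manifold with a non-zero parallel spinor is Ricci-flat, and in dimension $4$ it is hyperk\"ahler. A manifold with a solution of \eqref{gks} with $A=\pm\frac12\id$ satisfies $\Ric=(n-1)g$, and a manifold with a real Killing spinor is locally irreducible, cf. \cite{bfgk}.
\item[(b)] If $n$ is even and $M$ is an oriented hypersurface of a spin manifold $\Z$, then $\Sigma\Z|_M$ can be identified with $\Sigma M$ in such a way that $\bar\nabla_X=\nabla_X-\frac12W(X)\cdot$, cf. \cite{bgm}. The sign is immaterial, since the map $\Psi^++\Psi^-\mapsto\Psi^+-\Psi^-$ reverses it.
\item[(c)] If $g$, $A$ and $\Psi$ are real analytic and satisfy \eqref{gks}, then $M$ embeds isometrically, with $W=2A$, as a hypersurface in a manifold with a non-zero parallel spinor \cite[Theorem 1.1]{amm}.
\item[(d)] If the restricted holonomy group of a Riemannian manifold of odd dimension $m$ is irreducible, and the manifold is not locally symmetric, then this group is $\SO(m)$, or else $m=7$ and it is $\G_2$. This is part of the Berger--Simons theorem, which is of local nature, cf. \cite{si} and \cite[Chapter 10]{besse}.
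\end{enumerate}

\section{Einstein hypersurfaces of Ricci-flat products}\label{prod}

In this section $\Z^{n+1}$ is Ricci-flat, $n\ge3$, and $\T\Z=V_1\oplus V_2$ is an orthogonal splitting into non-zero parallel subbundles. Thus $\bar R$ preserves $V_1$ and $V_2$, and $\bar R_{X,Y}=0$ for $X\in V_1$, $Y\in V_2$. We consider a hypersurface $M$ with $\Ric=\lambda g$.

Let $M'$ be the open subset of $M$ where $\nu$ belongs neither to $V_1$ nor to $V_2$. On $M'$ we write
$$\nu=\cos\vt\,\nu_1+\sin\vt\,\nu_2,\qquad \xi:=-\sin\vt\,\nu_1+\cos\vt\,\nu_2,$$
with unit vectors $\nu_i\in V_i$ and $0<\vt<\frac\pi2$. Then
$$\T M'=\RM\xi\oplus D,\qquad D=D_1\oplus D_2,\qquad D_i:=V_i\cap\nu_i^\perp .$$
The ranks $n_i\ge0$ of $D_i$ add up to $n-1$. We denote by $\Theta$ the endomorphism which vanishes on $\xi$ and acts on $D_i$ as multiplication by $\theta_i$, where
$$\theta_1:=-\tan\vt,\qquad\theta_2:=\cot\vt.$$

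\begin{elem}\label{basic}
The following relations hold on $M'$.
\begin{enumerate}
\item[(i)] $d\vt=W\xi$ and $\nabla_X\xi=\Theta WX$.
\item[(ii)] $B\xi=0$, $B(D_i)\subset D_i$ and $\tr(B|_{D_i})=0$.
\item[(iii)] $T(X,\xi)=\Theta BX$.
\end{enumerate}
Moreover, if $\lambda\ne0$ then $M'$ is dense in $M$.
\end{elem}

\begin{proof}
We have $\bar\nabla_X\nu_i\in D_i$ and
\begin{align}
WX&=X(\vt)\,\xi+\cos\vt\,\bar\nabla_X\nu_1+\sin\vt\,\bar\nabla_X\nu_2,\label{wx}\\
\bar\nabla_X\xi&=-X(\vt)\,\nu-\sin\vt\,\bar\nabla_X\nu_1+\cos\vt\,\bar\nabla_X\nu_2,\nonumber
\end{align}
which gives (i). Since $\xi\wedge\nu=-\nu_1\wedge\nu_2$, we get $B\xi=0$. For $X\in D_1$ the vector $BX=\cos^2\vt\,\bar R_{X,\nu_1}\nu_1$ lies in $D_1$, and $\tr(B|_{D_1})=\cos^2\vt\,\Ric^\Z(\nu_1,\nu_1)=0$. The same argument applies to $D_2$, which proves (ii). For $X\in D_i$ we have $\bar R_{X,\xi}=\theta_i\bar R_{X,\nu}$, so (iii) follows from the Codazzi equation.

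If $M'$ is not dense, we may assume that $\nu\in V_1$ on some open set. There $W$ takes values in $V_1$, so by symmetry it vanishes on $V_2\subset\T M$. As $B$ also vanishes on $V_2$, \eqref{gauss} gives $\lambda=0$.
\end{proof}

\begin{elem}\label{plane}
Assume that $\xi$ is not an eigenvector of $W$ at some point of $M'$. Then the plane $P$ spanned by $\xi$ and $W\xi$ at this point is invariant under $W$, and
$$B|_P=0,\qquad \tr(W|_P)=H,\qquad\det(W|_P)=\lambda,$$
$$\tr(W|_{P^\perp})=0,\qquad \big|W|_{P^\perp}\big|^2=-(n-2)\lambda .$$
In particular $\lambda\le0$.
\end{elem}

\begin{proof}
By \eqref{gauss}, the relation $B\xi=0$ reads $W^2\xi=HW\xi-\lambda\xi$. Hence $P$ is invariant and $W|_P$ has characteristic polynomial $x^2-Hx+\lambda$. Its square norm is thus $H^2-2\lambda$, and all claims follow from \eqref{gauss}.
\end{proof}

The next result is the core of the article.

\begin{epr}\label{key}
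Assume that $\lambda\ne0$ and that $W\xi=\kappa\xi$ on a non-empty open subset of $M'$. Then $W=\kappa\,\id$ on this subset. In particular $\lambda>0$.
\end{epr}

\begin{proof}
Put $h:=H-\kappa=\tr(W|_D)$. From $B\xi=0$ we get $\kappa h=\lambda$, so $\kappa$ and $h$ have no zeros.

{\em Step 1. Reduction to ordinary differential equations.}
Since $d\vt=\kappa\xi$, the distribution $D$ is integrable. Hence $\nabla\xi=\Theta W$ is symmetric on $D$. As $\theta_1\ne\theta_2$, this means that $W$ preserves $D_1$ and $D_2$. We put $W_i:=W|_{D_i}$ and $h_i:=\tr W_i$. Moreover $\nabla_\xi\xi=0$, so $\xi$ is closed and locally $\xi=dt$. The functions $\vt$, $\kappa$ and $h$ depend only on $t$. We denote derivatives along $\xi$ by a dot, so that $\dot\vt=\kappa$.

By \eqref{wx} we have $\bar\nabla_\xi\nu_i=0$, so $D_i$ is parallel along $\xi$. For $X\in D$ we have $(\nabla_XW)\xi=(\kappa-W)\Theta WX$. Lemma \ref{basic} (iii) and \eqref{gauss} then yield
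\begin{equation}\label{ode}
\nabla_\xi W_i=\theta_i(\lambda\,\id-hW_i),\qquad \dot h_i=\theta_i(n_i\lambda-hh_i).
\end{equation}
The relation $\tr(B|_{D_i})=0$ reads
\begin{equation}\label{tri}
|W_i|^2=Hh_i-n_i\lambda .
\end{equation}
Summing over $i$ gives
\begin{equation}\label{trd}
h^2-\big|W|_D\big|^2=(n-2)\lambda=(n-2)\kappa h .
\end{equation}
Since $n\ge3$ and $W|_D\ne0$, this shows that $h\ne\kappa$ at each point.

From \eqref{ode}, \eqref{tri} and $\lambda=\kappa h$ we obtain
$$\xi(|W_i|^2)=2\theta_i(\lambda h_i-h|W_i|^2)=2\theta_ih(n_i\lambda-hh_i)=2h\dot h_i .$$
Differentiating \eqref{tri} therefore gives $\dot Hh_i=(h-\kappa)\dot h_i$. On the other hand $H=h+\lambda/h$, so $\dot H=(h-\kappa)\dot h/h$. It follows that the quotients $\rho_i:=h_i/h$ are constant along the integral curves of $\xi$. Note that $\rho_1+\rho_2=1$.

Consider the nowhere vanishing function $z:=\kappa/h=\lambda/h^2$. It satisfies $dz/d\vt=-2\dot h/h^2$, so the second equation in \eqref{ode} becomes
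\begin{equation}\label{z}
\rho_i\,\frac{dz}{d\vt}=-2\theta_i(n_iz-\rho_i).
\end{equation}
If $n_i\ge1$, then by \eqref{tri} the trace-free part $W_i^0$ of $W_i$ satisfies
\begin{equation}\label{w0}
|W_i^0|^2=h^2\,(\rho_i-n_iz)\Big(1-\frac{\rho_i}{n_i}\Big).
\end{equation}

{\em Step 2. The case $n_1,n_2\ge1$.}
We work on a fixed integral curve of $\xi$. As $z\ne0$, \eqref{z} shows that $\rho_1$ and $\rho_2$ are non-zero. In the variable $x:=\sin^2\vt$ the two equations \eqref{z} integrate to
$$n_1z-\rho_1=C_1(1-x)^{-n_1/\rho_1},\qquad n_2z-\rho_2=C_2\,x^{-n_2/\rho_2},$$
with constants $C_1$ and $C_2$. Computing $dz/dx$ in both ways, we find on an open interval
$$\frac{C_1}{\rho_1}(1-x)^{-1-n_1/\rho_1}=-\frac{C_2}{\rho_2}\,x^{-1-n_2/\rho_2}.$$
If the constants were not both zero, both exponents would vanish. This would give $\rho_i=-n_i$, contradicting $\rho_1+\rho_2=1$. Thus $\rho_i=n_iz$, and \eqref{w0} yields $W_i=hz\,\id=\kappa\,\id$.

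{\em Step 3. The case where one factor is a line.}
We may assume that $n_1=0$. Then $\rho_2=1$ and $m:=n_2=n-1\ge2$. Write $k:=\cot\vt$ and $W^0:=W_2^0$. By \eqref{w0},
$$|W^0|^2=\tfrac{m-1}m\,h^2(1-mz).$$
At a point where $W^0=0$ we get $h=m\kappa$, so $W=\kappa\,\id$. Assume for a contradiction that $W^0\ne0$ at some point $o$, with $t(o)=0$. Near $o$ the function $y:=\sqrt{1-mz}$ is positive and different from $1$. By \eqref{z} we have $\dot z=2k\kappa y^2$, whence
\begin{equation}\label{y}
\dot y=-mk\kappa y=khy\,(y^2-1).
\end{equation}

The endomorphism $\Lambda:=W^0/(hy)$ of $D$ has constant norm, and $\nabla_\xi\Lambda$ is proportional to $\Lambda$ by \eqref{ode}. Hence $\nabla_\xi\Lambda=0$. Since $\Lambda$ commutes with $\nabla\xi|_D=kW|_D$, it is invariant under the flow of $\xi$.

This flow identifies a neighbourhood of $o$ with the product of an interval and an open piece $Q$ of $\{t=0\}$. There $g=dt^2+g_t$, with
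$$\dot g_t=2g_t\big((\tfrac{kh}m\,\id+khy\,\Lambda)\,\cdot,\cdot\big).$$
Define functions $\phi$ and $\tau$ of $t$, vanishing at $0$, by $\dot\phi=kh/m$ and $\dot\tau=khy$. Then
$$g_t=e^{2\phi}\,\hat g_\tau,\qquad\hbox{where}\quad \hat g_\tau:=g_0(\exp(2\tau\Lambda)\,\cdot,\cdot).$$
In coordinates on $Q$, the coefficients of $\hat g_\tau$ and of its inverse are entire functions of $\tau$, and so are all their partial derivatives along $Q$. The scalar curvature $S(\tau)$ of $\hat g_\tau$ at $o$ is a polynomial in these quantities. Thus {\em $S$ extends to an entire function on $\CM$}.

We now compute $S$ in another way. The Gauss equation of the level sets of $t$ in $M$, together with \eqref{trd}, gives
$$\scal(g_t)=(n-2)\lambda+k^2\big(h^2-\big|W|_D\big|^2\big)=\frac{(n-2)\lambda}{\sin^2\vt}.$$
Hence $S=(n-2)\lambda\,e^{2\phi}/\sin^2\vt$, which is non-zero. Since $\dot\tau\ne0$, we may use $\tau$ as a variable near $0$. Then \eqref{y} and $\dot\vt=\kappa$ yield
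\begin{equation}\label{S}
\frac{dy}{d\tau}=y^2-1,\qquad \frac1S\frac{dS}{d\tau}=\frac2{my}-\frac{2z}y=\frac2m\,y .
\end{equation}
The first equation shows that
$$y=\frac{1+Ce^{2\tau}}{1-Ce^{2\tau}},\qquad C:=\frac{y(0)-1}{y(0)+1}\ne0 .$$
This is a meromorphic function on $\CM$, with poles of residue $-1$ at the solutions of $Ce^{2\tau}=1$. By the identity theorem, the second equation in \eqref{S} holds on $\CM$. This is absurd, since the logarithmic derivative of an entire function has no negative residues.
\end{proof}

\begin{ath}\label{umb}
Let $\Z^{n+1}$, $n\ge3$, be a Ricci-flat manifold whose tangent bundle has a non-trivial parallel subbundle. Then every Einstein hypersurface of $\Z$ with positive scalar curvature is totally umbilical.
\end{ath}

\begin{proof}
By Lemma \ref{plane}, $\xi$ is an eigenvector of $W$ at each point of $M'$. Proposition \ref{key} shows that $M'$ is totally umbilical, and $M'$ is dense by Lemma \ref{basic}.
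\end{proof}

Such hypersurfaces need not have constant curvature. Examples are given by the points at distance $1$ from the vertex in a product of two Ricci-flat cones.

\section{Generalized Killing spinors on Einstein manifolds}

\subsection{The case of dimension $4$}\label{s4}

For non-positive scalar curvature a solution of \eqref{gks} need not be analytic. For instance, on the flat $\RM^4$ the spinor
\begin{equation}\label{flat}
\Psi=\big(\cos f(x_1)+\sin f(x_1)\,e_1\big)\cdot\Psi_0
\end{equation}
is a solution with $A=f'(x_1)\,e_1\otimes e_1$, for every constant $\Psi_0\ne0$ and every smooth function $f$. We thus cannot appeal to (c), and we construct the ambient space directly.

Let $\Psi=\Psi^++\Psi^-$ be a generalized Killing spinor on $(M^4,g)$. Following \cite[Lemma 4.1]{ms}, up to normalization, we define a function $u$ and a vector field $\zeta$ by
$$u:=|\Psi^+|^2-|\Psi^-|^2,\qquad g(\zeta,X):=-2\la X\cdot\Psi^+,\Psi^-\ra .$$
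The map $X\mapsto X\cdot\Psi^+$ multiplies lengths by $|\Psi^+|$, and $\Sigma^-M$ has real rank $4$. Thus $|\zeta|=2|\Psi^+||\Psi^-|$. Using also $\nabla_X\Psi^\pm=AX\cdot\Psi^\mp$, we get
\begin{equation}\label{uz}
|\zeta|^2=1-u^2,\qquad du=2A\zeta,\qquad \nabla\zeta=-2uA .
\end{equation}

\begin{elem}\label{emb}
Every point where $u\ne0$ has a neighbourhood which embeds isometrically in a product $\RM\times N^4$, with $N$ hyperk\"ahler. Moreover $W=2A$, and the unit vector field $\partial_r$ of the factor $\RM$ satisfies $\partial_r=\zeta+u\nu$.
\end{elem}

\begin{proof}
By \eqref{uz} we can write $\zeta=df$ on a contractible neighbourhood $U$ on which $u\ne0$. Then $N:=(U,g-df^2)$ is a Riemannian manifold, and $x\mapsto(f(x),x)$ is an isometric embedding of $(U,g)$ in $\Z:=\RM\times N$. The tangential part of $\partial_r$ is $\zeta$, so the relation $\partial_r=\zeta+u\nu$ defines a unit normal $\nu$. Differentiating it gives $\nabla\zeta=-uW$, whence $W=2A$.

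By (b), $\Psi$ defines a parallel section of $\Sigma\Z|_U$. As a bundle with connection, $\Sigma\Z$ is the pull-back of $\Sigma N$ under the projection $\Z\to N$. This projection restricts to a diffeomorphism on the graph of $f$. Hence $N$ has a non-zero parallel spinor, and (a) applies.
\end{proof}

We now consider any hypersurface $M$ of $\RM\times N^4$, with $N$ hyperk\"ahler and $\Ric=\lambda g$. We use the notation of Section \ref{prod} with $V_1=\RM\partial_r$ and $V_2=\T N$, and we assume that $M'$ is non-empty. Then $D=D_2$ has rank $3$. We put $k:=\cot\vt$ and $s:=\sin\vt$.

The curvature of $N$ is anti-self-dual. For a suitable orientation of $D$, with cross product $\times$, this means that $\bar R_{X,Y}=\bar R_{X\times Y,\nu_2}$ for $X,Y\in D$. Together with Lemma \ref{basic} (iii), we obtain
\begin{equation}\label{cod4}
T(X,\xi)=kBX,\qquad T(X,Y)=\tfrac1s\,B(X\times Y),\qquad\forall\ X,Y\in D.
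\end{equation}
Using the duality in both pairs of arguments, we also see that $B$ determines $\bar R$. In particular
\begin{equation}\label{b0}
\bar R=0\quad\hbox{at each point of $M'$ where } B=0.
\end{equation}

\begin{elem}\label{neg}
The Einstein constant $\lambda$ is non-negative.
\end{elem}

\begin{proof}
Assume that $\lambda=-b^2$ with $b>0$. By Proposition \ref{key} there is a non-empty open subset of $M'$ on which $\xi$ is nowhere an eigenvector of $W$. We work on this subset. By Lemma \ref{plane} the plane $P$ has an orthonormal basis $\{\xi,\eta\}$ with
$$W\xi=\alpha\xi+\beta\eta,\qquad W\eta=\beta\xi+\gamma\eta,$$
where $\beta\ne0$, $\alpha+\gamma=H$ and $\alpha\gamma-\beta^2=-b^2$. By the same lemma, the eigenvalues of $W$ on $P^\perp$ are $\pm b$.

Let $Y$ be a local unit section of $P^\perp$ with $WY=bY$. Then $BY=HbY$. As $b$ is constant, $g((\nabla_XW)Y,Y)=0$ for all $X$, so
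$$g(T(Y,X),Y)=g((\nabla_YW)Y,X)=g((b-W)\nabla_YY,X).$$
By \eqref{cod4}, the left hand side equals $kHb$ for $X=\xi$ and vanishes for $X=\eta$. Since $g(\nabla_YY,\xi)=-g(Y,\nabla_Y\xi)=-kb$, the component of $\nabla_YY$ in $P$ has the form $-kb(\xi+q\eta)$ for some function $q$. We thus obtain $(W-b)(\xi+q\eta)=H\xi$, that is,
$$q\beta=b+\gamma,\qquad \beta=q(b-\gamma).$$
Hence $\beta^2=b^2-\gamma^2$. Comparing with $\alpha\gamma=\beta^2-b^2$ yields $\gamma H=0$. After shrinking the open set, either $\gamma$ or $H$ vanishes identically.

If $\gamma=0$, then $\beta=\pm b$ is locally constant. By Lemma \ref{basic} (i) we have $\nabla_\eta\xi=0$ and $\nabla_\xi\xi=k\beta\eta$. Therefore
$$g((\nabla_\eta W)\xi,\eta)=0,\qquad g((\nabla_\xi W)\eta,\eta)=-2g(\nabla_\xi\eta,\beta\xi)=2k\beta^2\ne0 .$$
This contradicts $T(\eta,\xi)=kB\eta=0$.

If $H=0$, then $W^2=b^2\,\id$ and $B=0$, so $\bar R=0$ by \eqref{b0}. The tensor $\nabla W$ is then totally symmetric. Since $\nabla_XW$ anti-commutes with $W$, this tensor vanishes whenever two of its three arguments lie in the same eigenspace of $W$. There are only two eigenspaces, so $\nabla W=0$. The eigendistributions are thus parallel, and a plane spanned by one vector from each has zero sectional curvature. The Gauss equation gives the value $-b^2$, a contradiction.
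\end{proof}

\begin{elem}\label{zero}
If $\lambda=0$, then $M'$ is flat.
\end{elem}

\begin{proof}
Here $B=HW-W^2$, so $B=0$ exactly at the points where $W$ has rank at most $1$. At such points the curvature of $M'$ vanishes, by \eqref{b0} and the Gauss equation. Assume that $W$ has rank at least $2$ on some non-empty open subset of $M'$, to which we restrict from now on.

By Lemma \ref{plane} we must have $W\xi=\kappa\xi$, and $B\xi=0$ gives $\kappa(H-\kappa)=0$. Since $|W|^2=H^2$, the equality $\kappa=H$ would force the rank to be at most $1$. Thus $\kappa=0$. By Lemma \ref{basic} (i), $\vt$ is locally constant and $\nabla\xi=kW$ is symmetric. Locally we can therefore write
$$\xi=\partial_t,\qquad g=dt^2+g_t,\qquad\dot g_t=2k\,g_t(W\cdot,\cdot).$$
We regard $W$ and $B$ as families of endomorphisms on a $3$-manifold with metrics $g_t$ and connections $\nabla^t$. As $W\xi=0$, the restriction of $T$ to $D$ is $d^{\nabla^t}W$. Note that $\dot W=\nabla_\xi W$, because $W$ commutes with $\nabla\xi$. From $(\nabla_XW)\xi=-kW^2X$ and the first equation in \eqref{cod4} we get
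$$\dot W=-kHW,\qquad\hbox{whence}\qquad \dot B=-2kHB .$$

We now differentiate the second equation in \eqref{cod4} with respect to $t$. The variation of the cross product is $k(H-2W)(X\times Y)$. The variation of $\nabla^t$ is $k\Gamma$, where
$$g_t(\Gamma(X,Y),Z)=(\nabla^t_XW)(Y,Z)+(\nabla^t_YW)(X,Z)-(\nabla^t_ZW)(X,Y).$$
The derivatives of the two sides are thus $k$ times
$$-HT(X,Y)-X(H)WY+Y(H)WX+\Gamma(X,WY)-\Gamma(Y,WX)$$
and $k$ times $-(H+2W)T(X,Y)$, respectively. Consequently
\begin{equation}\label{var}
\Gamma(X,WY)-\Gamma(Y,WX)=X(H)WY-Y(H)WX-2WT(X,Y).
\end{equation}

At a given point let $\{e_1,e_2,e_3\}$ be an oriented orthonormal basis of $D$ with $We_i=w_ie_i$. The relation $H^2=|W|^2$ reads
\begin{equation}\label{s2}
w_1w_2+w_2w_3+w_3w_1=0.
\end{equation}
As the rank is at least $2$, it implies that $w:=w_1w_2w_3\ne0$. For each cyclic permutation $(i,j,l)$ of $(1,2,3)$ put $y_l:=g(\Gamma(e_i,e_j),e_l)$. By \eqref{s2} we have $Be_l=-w_iw_je_l$, so the definition of $\Gamma$ and \eqref{cod4} give
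$$y_j-y_i=2g(T(e_i,e_j),e_l)=-\tfrac2s\,w_iw_j .$$
The $e_l$-component of \eqref{var} for $X=e_i$ and $Y=e_j$ reads
$$(w_j-w_i)\,y_l=\tfrac2s\,w .$$
In particular the $w_i$ are distinct. Eliminating $y_i$ and $y_j$, we find
$$\frac{w_l}{w_i-w_l}+\frac{w_l}{w_j-w_l}=-1,\qquad\hbox{i.e.}\qquad w_l^2=w_iw_j .$$
Summing over $l$ and using \eqref{s2} gives $W=0$, a contradiction.
\end{proof}

\begin{ath}\label{dim4}
Let $\Psi$ be a generalized Killing spinor on a connected $4$-dimensional Einstein manifold $(M,g)$, not necessarily complete. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\Psi$ is parallel;
\item[(ii)] $g$ is flat;
\item[(iii)] $\Psi$ is a real Killing spinor and $g$ has constant positive curvature.
\end{enumerate}
\end{ath}

\begin{proof}
Let $U$ be the open set where $0<u^2<1$. On the interior of its complement, $u$ is locally constant with values in $\{0,\pm1\}$. On an open set where $u=\pm1$, \eqref{uz} gives $\zeta=0$ and $A=0$. On an open set where $u=0$, the vector field $\zeta$ is parallel of length $1$. The metric is then Ricci-flat and locally splits off a line, hence it is flat. In both situations $\lambda=0$.

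If $U$ is empty, then $u$ is constant and (i) or (ii) holds. Assume that $U$ is non-empty. By Lemma \ref{emb}, it is locally a hypersurface of the type studied above, with $M'=M$. Lemma \ref{neg} shows that $\lambda\ge0$.

If $\lambda=0$, then $U$ is flat by Lemma \ref{zero}, so $M$ is flat by analyticity.

If $\lambda>0$, then $U$ is dense by the first paragraph. Theorem \ref{umb} gives $2A=W=\kappa\,\id$ on $U$, with $3\kappa^2=\lambda$. Hence $B=0$, and by \eqref{b0} and the Gauss equation $U$ has constant curvature $\kappa^2$. Now (iii) follows by continuity.
\end{proof}

Example \eqref{flat} shows that the spinor in (ii) need not be parallel, even on a torus.

\subsection{The case of even dimension $n\ge8$}

For positive scalar curvature, the analyticity required in (c) is automatic.

\begin{elem}\label{ana}
Let $\Psi$ be a generalized Killing spinor on an Einstein manifold of positive scalar curvature. Then $\Psi$ and $A$ are real analytic.
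\end{elem}

\begin{proof}
Put $E:=(\tr A)\,\id-A$. By \eqref{scal} we have $(\tr A)^2>|A|^2$, so $E$ is definite. Equations \eqref{gks}, \eqref{curv} and the derivative of \eqref{scal} give
\begin{align*}
\nabla_X\Psi&=AX\cdot\Psi,\\
g((\nabla_XA)Y-(\nabla_YA)X,Z)&=\la R^{\Sigma M}_{X,Y}\Psi+2(AX\wedge AY)\cdot\Psi,\,Z\cdot\Psi\ra,\\
\tr(E\circ\nabla_XA)&=0.
\end{align*}
In harmonic coordinates and in an analytic orthonormal frame, this is a system
$$\sum_iP_i(x,F)\,\partial_iF=G(x,F)$$
for $F:=(\Psi,A)$, with real analytic $P_i$ and $G$.

Its symbol is injective. Indeed, let $v\ne0$ be a covector and let $(\psi,a)$ lie in the kernel of the symbol at $v$, with $a$ symmetric. The first equation gives $\psi=0$. The second gives $v(X)aY=v(Y)aX$, so $a=c\,v\otimes v$ for some $c\in\RM$. The third reads $c\,g(Ev,v)=0$, so $c=0$.

Applying $\sum_jP_j(x,F)^t\partial_j$ to the system, we obtain a determined quasi-linear elliptic system of second order with analytic coefficients. Smooth solutions of such systems are analytic by Morrey's theorem \cite{mo}.
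\end{proof}

\begin{ath}\label{even}
Let $(M^n,g)$ be a connected Einstein manifold of positive scalar curvature, not necessarily complete, with $n\ge8$ even. Then every generalized Killing spinor on $M$ is a real Killing spinor.
\end{ath}

\begin{proof}
By Lemma \ref{ana} and (c), each point of $M$ has a neighbourhood which is a hypersurface with $W=2A$ in a simply connected manifold $\Z^{n+1}$ carrying a non-zero parallel spinor. The manifold $\Z$ is Ricci-flat, and its holonomy group is not $\SO(n+1)$. If $\Z$ is locally symmetric, then it is flat. Since $n+1$ is odd and different from $7$, (d) shows that the holonomy representation of $\Z$ is reducible in all cases. Theorem \ref{umb} now gives $2A=\kappa\,\id$, with $(n-1)\kappa^2=\lambda$.
\end{proof}

\subsection{The case of odd dimension}\label{sodd}

Let $n=2p+3$ with $p\ge0$, and put $q:=p+1$ and $\mu:=p+2$. We consider
$$M:=\big(0,\tfrac\pi{2\mu}\big)\times\RM^2\times\RM^{2p}$$
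with coordinates $(t,s,r,x_1,\ldots,x_{2p})$, and the functions $\f:=\mu t$ and $a:=(\cos\f)^{1/\mu}$. Let $g$ be the metric for which the following coframe is orthonormal:
$$e^1=dt,\qquad e^2=\frac{\sin\f}\mu\,ds,\qquad f^j=a\,dx_j\quad(1\le j\le 2p),$$
$$e^3=a^{-p}\Big(dr-\frac{a^{2q}}\mu\,ds+2\sum_{j=1}^px_{2j-1}\,dx_{2j}\Big).$$
This metric is of a known type. It is the Sasakian lift of a K\"ahler--Einstein metric given by the Calabi ansatz \cite{ca} over a flat base, cf. \cite[Section 2]{bg}. We will not use this description.

Let $\{e_1,e_2,e_3,f_j\}$ be the dual frame and let $\mathcal H$ be the span of the $f_j$. We define a complex structure $J$ on $\mathcal H$ by $Jf_{2j-1}=f_{2j}$, and put $\omega:=\sum_jf^{2j-1}\wedge f^{2j}$. Using $\dot a=-a\tan\f$ and $a^\mu=\cos\f$, we get
$$de^1=0,\qquad de^2=\mu\cot\f\;e^1\wedge e^2,\qquad df^j=-\tan\f\;e^1\wedge f^j,$$
$$de^3=p\tan\f\;e^1\wedge e^3+2q\,e^1\wedge e^2+2\sec\f\;\omega .$$
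From these equations one reads off the connection forms:
\begin{align*}
g(\nabla e_1,e_2)&=\mu\cot\f\;e^2+q\,e^3,& g(\nabla e_1,f_j)&=-\tan\f\;f^j,\\
g(\nabla e_1,e_3)&=p\tan\f\;e^3+q\,e^2,& g(\nabla e_2,f_j)&=0,\\
g(\nabla e_2,e_3)&=-q\,e^1,& g(\nabla e_3,f_j)&=\sec\f\;\omega(\cdot,f_j),
\end{align*}
and $g(\nabla f_i,f_j)=\sec\f\;\omega(f_i,f_j)\,e^3$.

We trivialize the spinor bundle by means of this frame. For a spinor $\Psi$ depending only on $t$ and $s$, and for $X\in\mathcal H$, we then have
\begin{equation}\label{spin}
\begin{aligned}
2\nabla_{e_1}\Psi&=2\partial_t\Psi-q\,e_2\cdot e_3\cdot\Psi,\\
2\nabla_{e_2}\Psi&=\tfrac{2\mu}{\sin\f}\,\partial_s\Psi+(\mu\cot\f\;e_1\cdot e_2+q\,e_1\cdot e_3)\cdot\Psi,\\
2\nabla_{e_3}\Psi&=(q\,e_1\cdot e_2+p\tan\f\;e_1\cdot e_3+\sec\f\;\omega)\cdot\Psi,\\
2\nabla_X\Psi&=(-\tan\f\;e_1\cdot X+\sec\f\;e_3\cdot JX)\cdot\Psi.
\end{aligned}
\end{equation}

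Let $\Sigma_0$ be the $2$-dimensional subspace of the spin representation on which each product $f_{2j-1}\cdot f_{2j}$ acts as multiplication by $i$. It is preserved by $e_1$, $e_2$ and $e_3$. Since the volume element acts as a scalar, $e_1\cdot e_2\cdot e_3$ acts on $\Sigma_0$ by a sign $\eps=\pm1$. For $\psi\in\Sigma_0$ and $X\in\mathcal H$ we thus have
\begin{equation}\label{cl}
\begin{gathered}
JX\cdot\psi=-iX\cdot\psi,\qquad\omega\cdot\psi=ip\,\psi,\qquad e_1\cdot e_2\cdot\psi=-\eps\,e_3\cdot\psi,\\
e_2\cdot e_3\cdot\psi=-\eps\,e_1\cdot\psi,\qquad e_1\cdot e_3\cdot\psi=\eps\,e_2\cdot\psi.
\end{gathered}
\end{equation}
The involution $ie_3$ anti-commutes with $e_1$, so both of its eigenvalues occur on $\Sigma_0$. For each $\delta=\pm1$ we choose a unit vector $\psi_\delta\in\Sigma_0$ with $ie_3\cdot\psi_\delta=\delta\psi_\delta$, and define
$$\Psi_\delta:=\exp\big(\tfrac{\delta\f}2\,e_1\big)\cdot\exp\big(-\tfrac s2\,e_1\cdot e_2\big)\cdot\psi_\delta .$$

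\begin{ath}\label{odd}
For every odd $n\ge3$ the metric $g$ is Einstein, with $\Ric=(n-1)g$. The spinor $\Psi_\eps$ is a generalized Killing spinor which is not Killing. In the frame $\{e_1,e_2,e_3,f_j\}$ its endomorphism is
$$A=\tfrac\eps2\,\diag(n,n,2-n,1,\ldots,1).$$
\end{ath}

\begin{proof}
The spinor $\Psi:=\Psi_\delta$ takes values in $\Sigma_0$. The elements $e_3$ and $e_1\cdot e_2$ commute with each other and anti-commute with $e_1$. Hence
\begin{align*}
2\partial_t\Psi&=\delta\mu\,e_1\cdot\Psi,\\
2\partial_s\Psi&=-\exp(\delta\f\,e_1)\cdot e_1\cdot e_2\cdot\Psi=(-\cos\f\;e_1\cdot e_2+\delta\sin\f\;e_2)\cdot\Psi,\\
ie_3\cdot\Psi&=\delta\exp(-\delta\f\,e_1)\cdot\Psi=(\delta\cos\f-\sin\f\;e_1)\cdot\Psi.
\end{align*}
With $L:=\tan\f\;e_1+i\sec\f\;e_3$, the last equation reads $L\cdot\Psi=\delta\Psi$. Substituting these relations and \eqref{cl} into \eqref{spin}, we obtain
\begin{align*}
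2\nabla_{e_1}\Psi&=(\delta\mu+\eps q)\,e_1\cdot\Psi,\\
2\nabla_{e_2}\Psi&=(\delta\mu+\eps q)\,e_2\cdot\Psi,\\
2\nabla_{e_3}\Psi&=-\eps q\,e_3\cdot\Psi-p\,e_3\cdot L\cdot\Psi=-(\delta p+\eps q)\,e_3\cdot\Psi,\\
2\nabla_X\Psi&=X\cdot L\cdot\Psi=\delta\,X\cdot\Psi,\qquad\forall\ X\in\mathcal H.
\end{align*}
For $\delta=-\eps$ all four coefficients are equal to $\delta$. Thus $\Psi_{-\eps}$ is a Killing spinor, and $\Ric=(n-1)g$ by (a). For $\delta=\eps$ the coefficients are $\eps n$, $\eps n$, $\eps(2-n)$ and $\eps$, since $\mu+q=n$ and $p+q=n-2$.
\end{proof}

For $p\ge1$ the sectional curvature of the plane spanned by $f_1$ and $f_2$ equals $-\tan^2\f-3\sec^2\f$. It blows up at finite distance, so the metric has no complete extension.

\subsection{The complete list of dimensions}

Only the dimensions $2$ and $6$ remain, and there counterexamples are already available.

\begin{ath}\label{all}
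For $n\ge2$ the following statements are equivalent:
\begin{enumerate}
\item[(i)] Every generalized Killing spinor on a connected, not necessarily complete, $n$-dimensional Einstein manifold of positive scalar curvature is a Killing spinor.
\item[(ii)] $n$ is even and different from $2$ and $6$.
\end{enumerate}
\end{ath}

\begin{proof}
Theorems \ref{dim4} and \ref{even} show that (ii) implies (i). Theorem \ref{odd} shows that (i) fails for odd $n$. For $n=2$ it suffices to restrict a parallel spinor of $\RM^3$ to a non-umbilical surface of revolution with Gaussian curvature $1$. For $n=6$, the Riemannian product $\SM^3\times\SM^3$ carries a generalized Killing spinor, by \cite{sh} and \cite[Section 4.5]{ms}. It is not Killing, by (a).
\end{proof}

\section{Final remarks and open questions}

An oriented complete $4$-manifold of constant positive curvature is a round sphere, and a compact hyperk\"ahler $4$-manifold is a flat torus or a K3 surface. Theorem \ref{dim4} therefore has the following global form.

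\begin{ecor}
A complete Einstein $4$-manifold carrying a generalized Killing spinor is a round sphere, flat, or hyperk\"ahler. If it is compact, it is a round sphere, a flat manifold or a $\mathrm{K}3$ surface.
\end{ecor}

We can also drop the compactness and sign assumptions from \cite[Corollary 5.1]{ms}.

\begin{ecor}
Let $N^4$ be a connected hyperk\"ahler manifold and let $M$ be an Einstein hypersurface of $\RM\times N$ with non-zero scalar curvature. Then $N$ is flat, and $M$ is locally a round hypersphere of $\RM^5$.
\end{ecor}

\begin{proof}
The set $M'$ is dense by Lemma \ref{basic}, and $\lambda>0$ by Lemma \ref{neg}. By Theorem \ref{umb}, $M$ is totally umbilical, so $B=0$. By \eqref{b0}, the curvature of $N$ vanishes on the projection of $M'$, which is open. Hence $N$ is flat by analyticity.
\end{proof}

The following problems are not solved by the methods of this article.

\begin{itemize}
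\item Is there a {\em compact} Einstein manifold of positive scalar curvature and of odd dimension $n\ne3,7$ with a generalized Killing spinor which is not Killing? By Theorem \ref{odd}, a negative answer would require a global argument, even if $A$ is assumed to have constant eigenvalues.
\item Are there generalized Killing spinors on Einstein manifolds of negative scalar curvature in even dimensions $n\ge8$? In the real analytic case the ambient space is reducible, and Proposition \ref{key} leaves only the situation of Lemma \ref{plane}. We have excluded this situation only for $n=4$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{af} I.~Agricola, Th.~Friedrich,
{\sl 3-Sasakian manifolds in dimension seven, their spinors and $\G_2$-structures},
J.\ Geom.\ Phys.\ {\bf 60} (2010), 326--332.

\bibitem{an} D.~Alekseevsky, Y.~Nikolayevsky,
{\sl Einstein extensions of Riemannian manifolds},
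{\tt arXiv:1810.08904}.

\bibitem{amm} B.~Ammann, A.~Moroianu, S.~Moroianu,
{\sl The Cauchy problems for Einstein metrics and parallel spinors},
Commun.\ Math.\ Phys.\ {\bf 320} (2013), 173--198.

\bibitem{bgm} C.~B\"ar, P.~Gauduchon, A.~Moroianu,
{\sl Generalized cylinders in semi-Riemannian and spin geometry},
Math.\ Z.\ {\bf 249} (2005), 545--580.

\bibitem{bfgk} H.~Baum, Th.~Friedrich, R.~Grunewald, I.~Kath,
{\it Twistors and Killing Spinors on Riemannian Manifolds},
Teubner, Stuttgart--Leipzig, 1991.

\bibitem{besse} A.~Besse,
{\it Einstein Manifolds}, Springer, Berlin, 1987.

\bibitem{bg} O.~Biquard, H.~Guenancia,
{\sl Degenerating K\"ahler--Einstein cones, locally symmetric cusps, and the Tian--Yau metric},
{\tt arXiv:2108.13318}.

\bibitem{ca} E.~Calabi,
{\sl M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 12} (1979), 269--294.

\bibitem{dk} D.~DeTurck, J.~Kazdan,
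{\sl Some regularity theorems in Riemannian geometry},
Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ {\bf 14} (1981), 249--260.

\bibitem{fi} A.~Fialkow,
{\sl Hypersurfaces of a space of constant curvature},
Ann.\ of Math.\ {\bf 39} (1938), 762--785.

\bibitem{lps} B.~Leandro, R.~Pina, J.P.~dos Santos,
{\sl Einstein hypersurfaces of $\SM^n\times\RM$ and $\mathbb{H}^n\times\RM$},
{\tt arXiv:1910.06930}.

\bibitem{lms} R.F.~de Lima, F.~Manfio, J.P.~dos Santos,
{\sl Einstein hypersurfaces of warped product spaces},
{\tt arXiv:2110.14364}.

\bibitem{ms} A.~Moroianu, U.~Semmelmann,
{\sl Generalized Killing spinors on Einstein manifolds},
Internat.\ J.\ Math.\ {\bf 25} (2014), {\tt arXiv:1303.6179}.

\bibitem{ms2} A.~Moroianu, U.~Semmelmann,
{\sl Generalized Killing spinors on spheres},
Ann.\ Global Anal.\ Geom.\ {\bf 46} (2014), 129--143.

\bibitem{mo} C.B.~Morrey,
{\sl On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I},
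Amer.\ J.\ Math.\ {\bf 80} (1958), 198--218.

\bibitem{sh} F.~Schulte-Hengesbach,
{\sl Half-flat structures on Lie groups},
thesis, Universit\"at Hamburg, 2010.

\bibitem{si} J.~Simons,
{\sl On the transitivity of holonomy systems},
Ann.\ of Math.\ {\bf 76} (1962), 213--234.

\end{thebibliography}
\end{document}
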